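\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[divide={2.45cm,*,2.45cm}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{nothm}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\fpb}{\overline{\mathbb{F}}_p}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\T}{\textnormal{T}}
\newcommand{\s}{\textnormal{S}}
\newcommand{\aff}{\textnormal{aff}}
\newcommand{\Fr}{\textnormal{Fr}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\PGL}{\textnormal{PGL}}
\newcommand{\diag}{\textnormal{diag}}
\newcommand{\gal}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
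\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MM}{\mathfrak{M}}

\begin{document}

\title{Base-$q$ expansions and $L$-packets of Hecke modules for $\textnormal{SL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonarchimedean local field whose residue field has $q$ elements and characteristic $p$. Kozio\l{} proved a numerical correspondence between regular supersingular $L$-packets for the pro-$p$-Iwahori-Hecke algebra of $\SL_n(F)$ and irreducible projective mod-$p$ Galois representations of dimension $n$, by counting the two sides separately. We give a short bijective proof, which reads a supersingular character as the periodic base-$q$ expansion of a rational number. The number of lifts of a projective representation and the formula for the number of packets follow in a few lines each.
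\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mod-$p$ Local Langlands Correspondence is known for very few groups. Much more can be said if smooth representations are replaced by modules over the pro-$p$-Iwahori-Hecke algebra. Let $F$ be a nonarchimedean local field whose residue field has $q$ elements and characteristic $p$, let $n\geq 2$, and write $\cH$ and $\cH_\s$ for the pro-$p$-Iwahori-Hecke algebras of $\GL_n(F)$ and $\SL_n(F)$ over $\fpb$. Vign\'eras and Ollivier (\cite{Vig05}, \cite{Oll10}) found that, once unramified twists are normalized, there are as many simple supersingular $\cH$-modules of dimension $n$ as irreducible mod-$p$ Galois representations of dimension $n$. Gro\ss e-Kl\"onne explained this by means of a functor to $(\varphi,\Gamma)$-modules, first for $\qp$ and then for its finite extensions (\cite{GK16}, \cite{GK20}).

For $\SL_n(F)$ the objects must be grouped into packets, as Abdellatif observed for representations of $\SL_2(\qp)$ (\cite{Ab10}). Kozio\l{} (\cite{Ko16}) defines a supersingular \emph{$L$-packet} to be an orbit of supersingular characters of $\cH_\s$ under conjugation by the length $0$ elements of $\cH$. He calls it \emph{regular} if it occurs in a simple supersingular $\cH$-module of dimension $n$. The purpose of this note is to give a simpler proof of his main theorem, which reads as follows.

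\begin{nothm}[Theorem \ref{main} and Corollary \ref{formula}]
Let $d$ divide $n$. There are as many regular supersingular $L$-packets of size $d$ as there are isomorphism classes of irreducible projective representations
$$\sigma:\textnormal{Gal}(\overline{F}/F)\longrightarrow \PGL_n(\fpb)$$
with exactly $d\frac{q-1}{n}$ isomorphism classes of lifts. With $\mu$ the M\"obius function, their common number is
\begin{equation}\label{hg}
h(d)=\frac1d\sum_{e|d}\mu\left(\frac de\right)g(e),\qquad\textnormal{where}\quad g(e)=\sum_{f|n}\mu\left(\frac nf\right)\left(\frac{f}{(e,f)},q-1\right)\frac{q^{(e,f)}-1}{q-1}.
\end{equation}
Moreover, the set of all regular supersingular $L$-packets is in bijection with the set of all isomorphism classes of irreducible $n$-dimensional projective representations.
\end{nothm}

Lifts are normalized as in \cite{Ko16}; see Definition \ref{lift}. There is no restriction on $p$, on $q$, or on the characteristic of $F$. (The article \cite{Ko16} also proves an equivalence of categories for $\SL_2(\qp)$. That result is independent of the theorem above, and we do not discuss it.)

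The original proof evaluates each side by its own inclusion-exclusion argument and finds the same answer (\emph{loc. cit.}, Lemma 6.6 and Propositions 6.7 and 7.6). It lifts projective representations using Tate's theorem on the vanishing of $\textnormal{H}^2$, and it counts the lifts through a series of congruences (\emph{loc. cit.}, Theorem 7.3 and Lemma 7.8).

We instead identify both sides with the orbits of multiplication by $q$ on one finite subset of $\bbQ/\bbZ$. A character of $\cH_\s$ amounts to a periodic sequence of base-$q$ digits, and so to a number $x$. A Galois representation is given by a character of tame inertia, and so by a number $y$, and its projectivization remembers only $x=(q-1)y$. Regularity on one side and irreducibility on the other both say that $n$ is the least $e\geq 1$ with
$$(1+q+\ldots+q^{e-1})x=0\quad\textnormal{in}~\bbQ/\bbZ.$$
Above an orbit of size $d$ lie $d(q-1)$ values of $y$, in orbits of size $n$, which accounts for the number of lifts. No counting is needed for the bijection, and formula \eqref{hg} reduces to one greatest common divisor.

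The ingredients have the following origins. The encoding of characters by digits is due to Gro\ss e-Kl\"onne (\cite{GK16}, Section 8). For $F=\qp$, Kozio\l{} combines it with the results of that article to obtain the above criterion for regularity and a map from packets to projective representations, whose injectivity he deduces from the numerical theorem (\cite{Ko16}, Section 7.3). Our contribution is to reverse this order: the digit map can be analyzed directly, for every $F$ and without $(\varphi,\Gamma)$-modules, and it then yields the whole theorem. The indexing of tame characters by $\bbQ/\bbZ$ is Serre's (\cite{Se72}, Section 1.7). Lemma \ref{clifford} is standard Clifford theory, and Proposition \ref{galreps} adapts the usual classification of irreducible mod-$p$ Galois representations to $\PGL_n$, which avoids Tate's theorem.

Apart from the structure of the tame Galois group, we quote only the descriptions of the Hecke algebras and of supersingularity, due to Vign\'eras and Ollivier. These are also the starting point of \cite{Ko16}, and we state them in Section \ref{algs}. No result of \cite{Ko16}, \cite{GK16} or \cite{GK20} is used in the proof.

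\section{Notation and Preliminaries}\label{notation}

Let $\varpi$ be a uniformizer of $F$ and $k$ its residue field. We choose a separable closure $\overline F$ and identify its residue field with $\fpb$. All algebras and modules are over $\fpb$. We write $(a,b)$ for the greatest common divisor, and $[e]:=\frac{q^e-1}{q-1}$ for $e\geq 1$.

Let $\Lambda\subset\bbQ/\bbZ$ be the subgroup of elements of order prime to $p$. Multiplication by $q$ permutes $\Lambda$ with finite orbits, which we call \emph{$q$-orbits}. Multiplication by $q-1$ is surjective on $\Lambda$, with kernel of order $q-1$. Given $x\in\Lambda$, write $x=(q-1)y$ and let $\nu(x)$ be the size of the $q$-orbit of $y$. Since $[e]x=q^ey-y$, we have
\begin{equation}\label{nu}
[e]x=0\quad\Longleftrightarrow\quad \nu(x)~\textnormal{divides}~e.
\end{equation}
In particular, $\nu(x)$ does not depend on the choice of $y$. Both sides of the correspondence will be described by the finite set
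$$X:=\{x\in\Lambda:~\nu(x)=n\}.$$
It is a union of $q$-orbits, whose sizes divide $n$, and it does not contain $0$.

The following lemma will serve for Hecke modules and for Galois representations alike. We state it for left modules; for right modules, pass to the opposite algebra.

\begin{lem}\label{clifford}
Let $\cB$ be an algebra generated by a subalgebra $\cA$ and by $u^{\pm1}$, where $u$ is a unit normalizing $\cA$. Let $V$ be a simple $\cB$-module of finite dimension $m$ containing a character $\psi$ of $\cA$. Then $\psi$ has exactly $m$ conjugates under $u^\bbZ$, and $V|_\cA$ is their direct sum. Moreover, $V$ has a basis $v,uv,\ldots,u^{m-1}v$, where $v$ is a $\psi$-eigenvector and $u^mv\in\fpb^\times v$.
\end{lem}

\begin{proof}
The element $u^j$ maps the $\psi$-eigenspace onto the eigenspace of the character $a\mapsto\psi(u^{-j}au^j)$. Eigenvectors for distinct characters are linearly independent, so the number $m'$ of conjugates is finite. The $\psi$-eigenspace is stable by $u^{m'}$, and therefore contains an eigenvector $v$ of $u^{m'}$. The vectors $v,uv,\ldots,u^{m'-1}v$ are independent and span a submodule, which must be $V$.
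\end{proof}

\section{Pro-$p$-Iwahori-Hecke Algebras}\label{algs}

\subsection{Generators and Relations}
Set $G=\GL_n(F)$ and $G_\s=\SL_n(F)$. Let $I(1)\subset\GL_n(\mathfrak{o}_F)$ be the group of matrices which are upper-triangular unipotent modulo $\varpi$, let $N$ be the group of monomial matrices, and let $T(k)$ be the diagonal torus over $k$, embedded in $N$ by Teichm\"uller lifts. A subscript $\s$ indicates intersection with $G_\s$, and $\bullet$ stands for either $\s$ or no subscript. Then $\cH_\bullet$ is the convolution algebra $\fpb[I_\bullet(1)\backslash G_\bullet/I_\bullet(1)]$. We put $W_\bullet(1):=N_\bullet/(N_\bullet\cap I_\bullet(1))$ and
$$\omega:=\begin{pmatrix}0&1_{n-1}\\ \varpi&0\end{pmatrix},\qquad n_1:=\begin{pmatrix}0&1&\\-1&0&\\&&1_{n-2}\end{pmatrix},\qquad n_{i+1}:=\omega^{-1}n_i\omega.$$
Since $\omega^n=\varpi$ is central, indices may be read modulo $n$. Note that
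$$\omega^{-1}\diag(t_1,\ldots,t_n)\,\omega=\diag(t_n,t_1,\ldots,t_{n-1}).$$
For $a\in k^\times$, let $\alpha_i^\vee(a)\in T_\s(k)$ have entries $a$ and $a^{-1}$ in positions $i$ and $i+1$, and $1$ elsewhere.

Every $w\in W(1)$ can be written as $tn_{i_1}\cdots n_{i_l}\omega^j$ with $t\in T(k)$. Here $j$ is the valuation of $\det w$, and the least possible $l$ is the length $\ell(w)$. The subgroup $W_\s(1)$ is given by $j=0$ and $t\in T_\s(k)$, and carries the same length function.

\begin{thm}[\cite{Vig05}, Theorem 1]\label{structure}
The characteristic functions $\T_w$ of the double cosets of the elements $w\in W_\bullet(1)$ form a basis of $\cH_\bullet$. The product is determined by the relations
$$\T_w\T_{w'}=\T_{ww'}\quad\textnormal{if}~\ell(ww')=\ell(w)+\ell(w'),\qquad\qquad \T_{n_i}^2=\T_{n_i}\sum_{a\in k^\times}\T_{\alpha_i^\vee(a)}.$$
\end{thm}

As the relations are the same for both groups, $\cH_\s$ is a subalgebra of $\cH$. So is the span $\cH_\aff$ of the $\T_w$ with $j=0$, and we have
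\begin{equation}\label{decomp}
\cH_\s\subset\cH_\aff\subset\cH=\bigoplus_{j\in\bbZ}\cH_\aff\T_\omega^j.
\end{equation}
The first relation gives $\T_\omega^{-1}\T_w\T_\omega=\T_{\omega^{-1}w\omega}$. Thus $\T_\omega^n$ is central, and $\omega^\bbZ$ acts on the characters of $\cH_\s$ and of $\cH_\aff$ by $(\omega.\chi)(\T_w):=\chi(\T_{\omega^{-1}w\omega})$.

\subsection{Supersingular Modules}

\begin{propn}[\cite{Vig05}, Proposition 2]\label{chars}
The characters of $\cH_\aff$ (resp. $\cH_\s$) correspond bijectively to pairs $(\lambda,J)$, with $\lambda$ a character of $T(k)$ (resp. $T_\s(k)$) and $J$ a subset of $\{i\in\bbZ/n\bbZ:\lambda\circ\alpha_i^\vee=1\}$. The character $\chi_{\lambda,J}$ sends $\T_t$ to $\lambda(t)$, and sends $\T_{n_i}$ to $-1$ if $i\in J$ and to $0$ otherwise.
\end{propn}

Supersingularity is defined through the action of the center. We use it only in the following form, which the reader may take as the definition.

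\begin{thm}[\cite{Oll14}, Theorem 5.14]\label{supersing}
The simple supersingular $\cH_\s$-modules are the characters other than $\chi_{1,\emptyset}$ and $\chi_{1,\bbZ/n\bbZ}$. A simple right $\cH$-module is supersingular precisely when it contains a character of $\cH_\aff$ whose restriction to $\cH_\s$ is supersingular.
\end{thm}

\section{$L$-Packets and Base-$q$ Expansions}\label{packets}

\begin{defn}[\cite{Ko16}, Definitions 6.4 and 6.5]
A \emph{supersingular $L$-packet} is an $\omega^\bbZ$-orbit of supersingular characters of $\cH_\s$. Such a character is \emph{regular} if it is a Jordan-H\"older factor of $\MM|_{\cH_\s}$ for some simple supersingular $\cH$-module $\MM$ of dimension $n$. A packet is \emph{regular} if its members are.
\end{defn}

\subsection{Digits}
Let $\psi=\chi_{\lambda,J}$ be a character of $\cH_\aff$, and write $\lambda(\diag(t_1,\ldots,t_n))=\prod_i t_i^{a_i}$ with $a_i\in\bbZ/(q-1)\bbZ$. The condition on $J$ is that $a_i=a_{i+1}$ for $i\in J$. We define the \emph{digits} of $\psi$ to be the $n$-periodic sequence $c=(c_i)$ given by
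$$c_i:=\begin{cases}0&\textnormal{if}~i\in J,\\ \textnormal{the representative of}~a_i-a_{i+1}~\textnormal{in}~\{1,\ldots,q-1\}&\textnormal{if}~i\notin J.\end{cases}$$
In both cases $c_i\equiv a_i-a_{i+1}$, so that for all $e\geq 1$ we have
\begin{equation}\label{telescope}
c_1+\ldots+c_e\equiv a_1-a_{e+1}\pmod{q-1}.
\end{equation}
Let $D$ be the set of $n$-periodic sequences in $\{0,\ldots,q-1\}$ with $c_1+\ldots+c_n\equiv0\pmod{q-1}$. Then $\psi\mapsto(a_1,c)$ is a bijection from the characters of $\cH_\aff$ onto $\bbZ/(q-1)\bbZ\times D$. Its inverse is given by $J=\{i:c_i=0\}$ and $a_{i+1}=a_i-c_i$. The action of $\omega$ replaces $a_i$ by $a_{i+1}$ and $c_i$ by $c_{i+1}$.

Every character of $T_\s(k)$ extends to $T(k)$, uniquely up to adding a common constant to the $a_i$. Hence restriction to $\cH_\s$ simply forgets $a_1$, and the digits identify the set of characters of $\cH_\s$ with $D$. The two characters which are not supersingular become the constant sequences $0$ and $q-1$. For a character $\chi$ of $\cH_\s$ with digits $c$, we set
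$$x(\chi):=\sum_{i\geq1}c_iq^{-i}\pmod{\bbZ}.$$

\begin{propn}\label{digits}\hfill
\begin{enumerate}
\item The map $\chi\mapsto x(\chi)$ is a bijection from the supersingular characters of $\cH_\s$ onto the nonzero $x\in\Lambda$ with $[n]x=0$. It satisfies $x(\omega.\chi)=qx(\chi)$.
\item If $\psi$ is any character of $\cH_\aff$ extending a supersingular character $\chi$, then the $\omega^\bbZ$-orbit of $\psi$ has size $\nu(x(\chi))$.
\end{enumerate}
\end{propn}

\begin{proof}
Let $c$ be any $e$-periodic sequence in $\{0,\ldots,q-1\}$, and let $\xi=\sum_{i\geq1}c_iq^{-i}\in[0,1]$. Then $(q^e-1)\xi$ is the integer $c_1q^{e-1}+\ldots+c_e$, which is congruent to its digit sum modulo $q-1$. Therefore
\begin{equation}\label{nines}
[e]\xi\in\bbZ\quad\Longleftrightarrow\quad c_1+\ldots+c_e\equiv0\pmod{q-1}.
\end{equation}

(1) Every integer from $0$ to $q^n-1$ has a unique expansion with $n$ digits. By \eqref{nines} with $e=n$, the map $c\mapsto\xi$ is thus a bijection from $D$ onto the multiples of $1/[n]$ in $[0,1]$. The endpoints come from the two characters which are not supersingular. Shifting the digits multiplies $\xi$ by $q$ modulo $\bbZ$.

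(2) Let $c$ be the digits of $\chi$, and put $x=x(\chi)$. We have $\omega^e.\psi=\psi$ if and only if $c$ is $e$-periodic and $a_{e+1}=a_1$. By \eqref{telescope} and \eqref{nines}, this holds if and only if $c$ is $e$-periodic and $[e]x=0$. The periodicity condition is redundant, since $[e]x=0$ implies $q^ex=x$, and hence $\omega^e.\chi=\chi$ by (1). Now apply \eqref{nu}.
\end{proof}

\subsection{Regular $L$-packets}

\begin{cor}\label{heckeside}
A supersingular character $\chi$ is regular if and only if $x(\chi)\in X$. Consequently, $\chi\mapsto x(\chi)$ induces a size-preserving bijection between regular supersingular $L$-packets and $q$-orbits in $X$.
\end{cor}

\begin{proof}
Suppose $\chi$ occurs in a simple supersingular $\cH$-module $\MM$ of dimension $n$. By Theorem \ref{supersing} and Lemma \ref{clifford} (with $u=\T_\omega$), the restriction $\MM|_{\cH_\aff}$ is the direct sum of an orbit of $n$ characters. One of them extends $\chi$, so $\nu(x(\chi))=n$ by Proposition \ref{digits}(2).

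Conversely, suppose $\nu(x(\chi))=n$, and extend $\chi$ to a character $\psi$ of $\cH_\aff$. By \eqref{decomp}, the module $\psi\otimes_{\cH_\aff}\cH/(\T_\omega^n-1)$ has dimension $n$ and is generated by a $\psi$-eigenvector. Any simple quotient of it contains $\psi$. Such a quotient is supersingular by Theorem \ref{supersing}, and has dimension $n$ by Lemma \ref{clifford} and Proposition \ref{digits}(2). Thus $\chi$ is regular. The last assertion follows from Proposition \ref{digits}(1).
\end{proof}

\section{Projective Galois Representations and the Correspondence}\label{galois}

\subsection{Galois Groups}
Let $\gal_F=\textnormal{Gal}(\overline F/F)$, and let $\cP_F$ be its wild inertia subgroup, a normal pro-$p$ subgroup. Choose a geometric Frobenius element $\Fr$ and a topological generator $\tau$ of tame inertia. These two elements generate $\gal_F/\cP_F$ topologically, and in this quotient they satisfy
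\begin{equation}\label{tame}
\Fr^{-1}\tau\,\Fr=\tau^q
\end{equation}
(\cite{NSW}, Theorem 7.5.3). Let $F_n/F$ be the unramified extension of degree $n$. We let $\theta:\gal_{F_n}\longrightarrow\fpb^\times$ be the fundamental character of level $n$, denoted $\omega_n$ in \cite{Ko16}. It sends $\Fr^n$ to $1$, and an element $\gamma$ of inertia to the reduction of $\gamma(\pi)/\pi$, where $\pi^{q^n-1}=\varpi$. As $\theta(\tau)$ has order $q^n-1$, we may fix an isomorphism $\zeta:\Lambda\stackrel{\sim}{\longrightarrow}\fpb^\times$ sending $1/(q^n-1)$ to $\theta(\tau)$.

For $y=r/(q^n-1)\in\Lambda$, put $\rho_y:=\textnormal{ind}_{\gal_{F_n}}^{\gal_F}(\theta^r)$. This representation is trivial on $\cP_F$, and has a basis $(v_j)_{j\in\bbZ/n\bbZ}$ in which
\begin{equation}\label{rho}
\tau v_j=\zeta(q^jy)v_j,\qquad \Fr\, v_j=v_{j+1}.
\end{equation}
We let $Y\subset\Lambda$ be the set of elements whose $q$-orbit has size $n$. By the definition of $\nu$, it is the full preimage of $X$ under multiplication by $q-1$.

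\subsection{Galois Representations}
A \emph{projective representation} is a continuous homomorphism from $\gal_F$ to the discrete group $\PGL_n(\fpb)$. It is \emph{irreducible} if it stabilizes no nonzero proper subspace of $\fpb^n$, and two projective representations are \emph{isomorphic} if they are conjugate. We write $\llbracket\rho\rrbracket$ for the projectivization of a representation $\rho$.

\begin{defn}[\cite{Ko16}, Definition 7.5]\label{lift}
A \emph{lift} of an irreducible projective representation $\sigma$ is a representation of the form $\rho_y$ such that $\llbracket\rho_y\rrbracket\cong\sigma$.
\end{defn}

Without this normalization, unramified twists would produce infinitely many lifts.

\begin{propn}\label{galreps}\hfill
\begin{enumerate}
\item The representation $\rho_y$ is irreducible if and only if $y\in Y$. Every irreducible projective representation is isomorphic to $\llbracket\rho_y\rrbracket$ for some $y\in Y$.
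\item For $y,y'\in Y$, we have $\rho_y\cong\rho_{y'}$ if and only if $y$ and $y'$ lie in the same $q$-orbit.
\item For $y,y'\in Y$, we have $\llbracket\rho_y\rrbracket\cong\llbracket\rho_{y'}\rrbracket$ if and only if $(q-1)y$ and $(q-1)y'$ lie in the same $q$-orbit.
\end{enumerate}
\end{propn}

\begin{proof}
(1) If $y\in Y$, then $\tau$ has $n$ distinct eigenvalues and $\Fr$ permutes its eigenlines transitively, so $\rho_y$ is irreducible. The converse follows from Lemma \ref{clifford}, with $\cA=\fpb[\rho_y(\tau)]$ and $u=\rho_y(\Fr)$.

Now let $\sigma$ be irreducible. The surjection $\SL_n(\fpb)\longrightarrow\PGL_n(\fpb)$ has central kernel of order prime to $p$, so the preimage of the finite $p$-group $\sigma(\cP_F)$ has a unique Sylow $p$-subgroup $Q$. The space of $Q$-fixed vectors is nonzero because $Q$ is a $p$-group, and is stable by $\sigma(\gal_F)$ because $Q$ is unique. Hence $Q=1$, and $\sigma$ is trivial on $\cP_F$.

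Choose matrices $A$ and $B$ representing $\sigma(\tau)$ and $\sigma(\Fr)$. By \eqref{tame}, we have $B^{-1}AB=bA^q$ for some $b\in\fpb^\times$. After multiplying $A$ by a $(q-1)^{\textnormal{th}}$ root of $b$, we get $B^{-1}AB=A^q$. Let $\zeta(y)$ be an eigenvalue of $A$, and apply Lemma \ref{clifford} with $\cA=\fpb[A]$ and $u=B$. It shows that $y\in Y$, and gives a basis $v,Bv,\ldots,B^{n-1}v$ with $Av=\zeta(y)v$ and $B^nv\in\fpb^\times v$. Rescale $B$ so that $B^nv=v$. Then $A$ and $B$ act on the vectors $v_j=B^jv$ as in \eqref{rho}, so $\sigma\cong\llbracket\rho_y\rrbracket$.

(2) The eigenvalues of $\tau$ determine the $q$-orbit of $y$, and shifting the basis in \eqref{rho} gives $\rho_y\cong\rho_{qy}$.

(3) Suppose $\llbracket\rho_y\rrbracket\cong\llbracket\rho_{y'}\rrbracket$. Then $\rho_{y'}\cong\rho_y\otimes\eta$ for a character $\eta$ of $\gal_F/\cP_F$. Writing $\eta(\tau)=\zeta(z)$, we get $(q-1)z=0$ from \eqref{tame}, and $y'=q^jy+z$ for some $j$ from the eigenvalues of $\tau$. Thus $(q-1)y'=q^j(q-1)y$. Conversely, if this last equality holds, then $z=y'-q^jy$ satisfies $qz=z$. By \eqref{rho}, the representations $\rho_{y'}$ and $\rho_{q^jy}\cong\rho_y$ then agree on $\Fr$, and differ on $\tau$ by the scalar $\zeta(z)$.
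\end{proof}

\subsection{The Correspondence}

\begin{thm}\label{main}
Send a regular supersingular character $\chi$ to $\llbracket\rho_y\rrbracket$, where $y\in\Lambda$ is any solution of $(q-1)y=x(\chi)$. This defines a bijection from the regular supersingular $L$-packets onto the isomorphism classes of irreducible $n$-dimensional projective representations. A packet has size $d$ if and only if its image has exactly $d\frac{q-1}{n}$ isomorphism classes of lifts.
\end{thm}

\begin{proof}
Corollary \ref{heckeside} and parts (1) and (3) of Proposition \ref{galreps} identify both sets with the set of $q$-orbits in $X$. Let $\cO$ be such an orbit. The corresponding packet has size $|\cO|$, and the lifts of the corresponding projective representation are the $\rho_y$ with $(q-1)y\in\cO$. There are $|\cO|(q-1)$ such elements $y$, and they fall into $q$-orbits of size $n$. By Proposition \ref{galreps}(2), they give $|\cO|\frac{q-1}{n}$ isomorphism classes.
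\end{proof}

\begin{cor}\label{formula}
Let $d$ divide $n$. The number of regular supersingular $L$-packets of size $d$, and the number of isomorphism classes of irreducible projective representations with exactly $d\frac{q-1}{n}$ isomorphism classes of lifts, are both equal to the quantity $h(d)$ of \eqref{hg}.
\end{cor}

\begin{proof}
Both are equal to the number $m(d)$ of $q$-orbits of size $d$ in $X$. Let $e$ and $f$ divide $n$, and put $s=(e,f)$. By \eqref{nu}, the number of $x\in\Lambda$ such that $q^ex=x$ and $\nu(x)$ divides $f$ is
$$(q^e-1,[f])=(q^s-1,[f])=[s]\left(q-1,\frac{[f]}{[s]}\right)=[s]\left(q-1,\frac fs\right).$$
The first equality holds because $[f]$ divides $q^f-1$ and $(q^e-1,q^f-1)=q^s-1$. The last holds because $[f]/[s]$ is a sum of $f/s$ powers of $q$. M\"obius inversion in $f$ shows that exactly $g(e)$ elements of $X$ satisfy $q^ex=x$. In other words $g(e)=\sum_{d|e}d\,m(d)$, and M\"obius inversion in $e$ gives $m(d)=h(d)$.
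\end{proof}

This completes the proof of the theorem of the introduction.

\begin{remark}
Theorem \ref{main} shows that $h(d)\neq0$ forces $n/d$ to divide $q-1$, a fact left to the reader in Lemma 6.9 of \cite{Ko16}. The converse also holds. Suppose $l=n/d$ divides $q-1$, and take $x=1/(l[d])$. Then $q^dx=x$, while $0<q^e-1<[d]$ for $0<e<d$, so the $q$-orbit of $x$ has size $d$. In particular $d$ divides $\nu(x)$. Since $[jd]x=j/l$ in $\Lambda$, we get $\nu(x)=ld=n$.
\end{remark}

\subsection{Comparison with Kozio\l's Map}
Suppose $F=\qp$ and $\varpi=p$. In Section 7.3 of \cite{Ko16}, Gro\ss e-Kl\"onne's functor is used to attach to $\chi$ the projective representation $\mathcal{W}(\chi)=\llbracket\rho_{r/(p^n-1)}\rrbracket$, where
$$r=\frac{1}{p-1}\sum_{j=0}^{n-1}(p-1-k_{n-j})p^j.$$
In our notation, the integers $k_i$ defined there are given by $k_{i+1}=p-1-c_i$. Hence $r/[n]$ has the base-$p$ expansion $0.c_0c_1c_2\ldots$, and lies in the $p$-orbit of $x(\chi)$. The bijection of Theorem \ref{main} is therefore the map $\mathcal{W}$ when $F=\qp$, and extends it to every nonarchimedean local field.

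\begin{thebibliography}{NSW08}

\bibitem[Ab10]{Ab10}
R.~Abdellatif, \emph{Une \'etude des repr\'esentations modulo $p$ de $\SL(2,F)$}, arXiv:1010.1654 (2010).

\bibitem[GK16]{GK16}
E.~Gro\ss e-Kl\"onne, \emph{From pro-$p$ Iwahori-Hecke modules to $(\varphi,\Gamma)$-modules, I}, Duke Math. J. \textbf{165} (2016), 1529--1595.

\bibitem[GK20]{GK20}
E.~Gro\ss e-Kl\"onne, \emph{Supersingular Hecke modules as Galois representations}, Algebra Number Theory \textbf{14} (2020), 67--118.

\bibitem[Ko16]{Ko16}
K.~Kozio\l, \emph{Pro-$p$-Iwahori invariants for $\SL_2$ and $L$-packets of Hecke modules}, Int. Math. Res. Not. IMRN (2016), no.~4, 1090--1125. Numbering as in arXiv:1308.6239.

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Grundlehren Math. Wiss. \textbf{323}, Springer, 2008.

\bibitem[Oll10]{Oll10}
R.~Ollivier, \emph{Parabolic induction and Hecke modules in characteristic $p$ for $p$-adic $\GL_n$}, Algebra Number Theory \textbf{4} (2010), 701--742.

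\bibitem[Oll14]{Oll14}
R.~Ollivier, \emph{Compatibility between Satake and Bernstein isomorphisms in characteristic $p$}, Algebra Number Theory \textbf{8} (2014), 1071--1111.

\bibitem[Se72]{Se72}
J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Vig05]{Vig05}
M.-F.~Vign\'eras, \emph{Pro-$p$-Iwahori Hecke ring and supersingular $\fpb$-representations}, Math. Ann. \textbf{331} (2005), 523--556; erratum, \textbf{333} (2005), 699--701.

\end{thebibliography}

\end{document}
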